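# The Complete Range of Three-Quark Contributions to the Proton Spin and Tensor Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine all values that the axial and tensor charges $(\Delta u,\Delta d,\delta u,\delta d)$ can take in a proton made of three quarks and any number of gluons. Nothing is assumed about the wave function beyond spin, isospin and parity. The conditions are necessary and sufficient, and are obtained both on the light front and in the rest frame. They are stronger than the Soffer bound: they give $4|g_T|\le 5+g_A$, and at the physical axial charges they lower the limit on $|\delta u+\delta d|$ from 1.73 to 1.18. For positive-energy quarks, He's relativistic factors become sharp upper bounds valid for every wave function. The spin fraction of three massless quarks is not fixed at $1/3$, but fills the interval $[-1,1]$.

PACS numbers: 13.88.+e, 12.39.Ki, 14.20.Dh

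---

The axial charges $\Delta q$ and the tensor charges $\delta q$ measure the longitudinal and transverse polarization of quarks in the proton. Lattice QCD now gives them to a few per cent [1], so one can ask which values three valence quarks are able to supply. Quark models have answered this for particular wave functions. For an SU(6) S-wave state of quarks with mass $m$ and energy $E$, He [2] found

$$
\Delta q=\langle M_A\rangle\Delta q_{NR},\quad \delta q=\langle M_T\rangle\Delta q_{NR},\qquad M_A=\frac13+\frac{2m}{3E},\quad M_T=\frac23+\frac{m}{3E},\tag{1}
$$

with $\Delta u_{NR}=4/3$ and $\Delta d_{NR}=-1/3$. From the limit $m\to0$ he concluded that valence current quarks carry $1/3$ of the proton spin, with $\delta u=8/9$ and $\delta d=-2/9$. The relation $2\delta q=\Delta q+\Delta q_{NR}$ implied by Eq. (1) also follows from the Melosh rotation [3], and Lorcé and Pasquini traced relations of this type to spherical and SU(6) symmetry [4]. The best published constraint on the tensor charges that I know to be independent of the wave function is Soffer's [5]. For three quarks it reads

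$$
2|\delta u|\le 2+\Delta u,\qquad 2|\delta d|\le 1+\Delta d. \tag{2}
$$

It tests one quark at a time, and does not decide whether three quarks can have the required polarizations simultaneously.

In this Letter I give the complete answer for arbitrary three-quark states. The method attaches a reference spin to the proton, which turns the question into a finite eigenvalue problem. This device is borrowed from the theory of asymmetric quantum cloning [6]. Here it has to be combined with isospin, the Dirac structure and the Pauli principle.

Let $\Psi_\pm$ be normalized proton states with spin projection $\pm1/2$ and $I=I_3=1/2$. They contain three light quarks and any isoscalar spectators, such as gluons or a bag. Let $q_i$ project quark $i$ on flavor $q$. I consider three classes of states.

Class F consists of light-front states, with $\Psi_-$ the mirror image of $\Psi_+$. With $\sigma_i$ acting on light-front helicity and $\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|$,

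$$
\Delta q=\langle\Psi_+|\sum_i q_i\sigma_i^z|\Psi_+\rangle,\qquad \delta q=\langle\Psi_+|\sum_i q_i\sigma_i^+|\Psi_-\rangle. \tag{3}
$$

This class contains the light-front quark models. It also contains the normalized antiquark-free part of the regulated Fock expansion of isospin-symmetric QCD [7].

Class R consists of rest-frame states with $J^P=\frac12^+$, built from arbitrary four-component spinors. With $\beta_i=\gamma^0_i=\pm1$ labelling upper and lower components,

$$
\Delta q=\langle\Psi_+|\sum_i q_i\sigma_i^z|\Psi_+\rangle,\qquad \delta q=\langle\Psi_+|\sum_i q_i\beta_i\sigma_i^z|\Psi_+\rangle. \tag{4}
$$

Class P is the part of class R built from free positive-energy spinors. It is the setting of Eq. (1), without the SU(6) and S-wave assumptions.

It is convenient to use

$$
A_0=\Delta u+\Delta d,\quad A_1=\Delta u-2\Delta d,\quad T_0=\delta u+\delta d,\quad T_1=\delta u-2\delta d,
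$$

so that $g_A=(A_0+2A_1)/3$ and $g_T=(T_0+2T_1)/3$. The main result is that *four numbers are the charges of a state in class F, or in class R, if and only if*

$$
aA_0+bA_1+cT_0+eT_1\le h(a,b,c,e)\quad\text{for all real }a,b,c,e, \tag{5}
$$

*with $h=h_F$ or $h=h_R$, respectively.* On the light front,

$$
h_F=\max\{\,a+2b+|c+2e|,\ \ a-2b+|c-2e|,\ \ \mu_+,\ \ \mu_-,\ \ \lambda,\ \ -3a\,\}, \tag{6}
$$

where $\mu_\pm=a\pm\frac c2+\sqrt{\frac94c^2+(2b\pm e)^2}$ and $\lambda$ is the largest eigenvalue of

$$
\begin{pmatrix}3a&\sqrt{3/2}\,(c+e)&\sqrt{3/2}\,(c-e)\\ \sqrt{3/2}\,(c+e)&2b-a&0\\ \sqrt{3/2}\,(c-e)&0&-2b-a\end{pmatrix}. \tag{7}
$$

In the rest frame, $h_R$ is the largest eigenvalue among the matrices

$$
H_{L\beta}=\sum_{i=1}^3\left(\tfrac43\,n_in_i^T-\tfrac13\right)\otimes\left[a+c\beta_i+(b+e\beta_i)\rho_i\right],\qquad L=0,1,2,\quad\beta_i=\pm1. \tag{8}
$$

Here $\rho_i=1-2v_iv_i^T$, where $v_1,v_2,v_3$ are unit vectors at $120^\circ$ in a plane. For $L=0$ the $n_i$ are unit vectors in $\mathbb R^2$ with mutual products $-1/2$. For $L=1$ they are unit vectors in $\mathbb R^3$ with mutual products $+1/2$. For $L=2$ the first factor is the number $-1/3$. One has $h_R\le h_F$, so every light-front bound holds in all three classes.

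For class P, let $f$ denote either $d$ or $w=(2u-d)/3$, and put $r_f=\langle\sum_if_i\,m/E_i\rangle$. *The closure of the attainable set of $(r_f,\Delta f,\delta f)$ is exactly*

$$
r_f\ge0,\qquad \Delta f\le\frac{1+2r_f}{3},\qquad \Delta f+\delta f\ge-\frac{1+r_f}{3},\qquad -\frac{1-r_f}{3}\le\Delta f-\delta f\le1-r_f. \tag{9}
$$

In particular $\Delta f\le\frac13+\frac23r_f$ and $\delta f\le\frac23+\frac13r_f$. These are the factors $M_A$ and $M_T$ of Eq. (1), and He's state saturates both for $f=w$.

The derivation of Eqs. (5)–(9) begins with isospin. The states with $I=I_3=1/2$ are the combinations of $|duu\rangle,|udu\rangle,|uud\rangle$ whose coefficients add up to zero. They form a plane, in which $d_i$ has the matrix $\frac23v_iv_i^T$. Hence

$$
u_i+d_i=1,\qquad u_i-2d_i=\rho_i,\qquad \rho_i^2=1,\qquad\sum_i\rho_i=0. \tag{10}
$$

Let $v_i'$ be $v_i$ rotated by $90^\circ$, so that $\rho_iv_i=-v_i$ and $\rho_iv_i'=v_i'$. Let $x$ run over an orthonormal basis of the plane. An orthonormal basis of $\mathbb C^3\otimes\mathbb C^2$ is then

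$$
V=\frac1{\sqrt3}\sum_j|j\rangle v_j,\quad V'=\frac1{\sqrt3}\sum_j|j\rangle v'_j,\quad S_x=\frac1{\sqrt3}\sum_j|j\rangle x,\quad S'_x=\frac1{\sqrt3}\sum_j|j\rangle\rho_jx .
$$

Define

$$
D=\sum_j|j\rangle\langle j|\rho_j,\qquad C=\sum_{j\ne k}|j\rangle\langle k|,\qquad B=\sum_{j\ne k}|j\rangle\langle k|\rho_l,
$$

where $l$ is the third index. Equation (10) gives $B=-(CD+DC)$, and the three operators act as follows:

$$
\begin{array}{c|cccc} &V&V'&S_x&S'_x\\ \hline D&-V&V'&S'_x&S_x\\ C&-V&-V'&2S_x&-S'_x\\ B&-2V&2V'&-S'_x&-S_x\end{array} \tag{11}
$$

Now introduce a reference spin with Pauli matrices $\vec N$, and set

$$
\Omega=\frac{\Psi_+|{\uparrow}\rangle+\Psi_-|{\downarrow}\rangle}{\sqrt2},\qquad Z_i=\sigma_i^zN^z,\qquad\tau_i=\sigma_i^+N^++\sigma_i^-N^-. \tag{12}
$$

By Eqs. (3) and (10), the left side of Eq. (5) in class F is $\langle\Omega|H|\Omega\rangle$, with

$$
H=\sum_i\left[(a+b\rho_i)Z_i+(c+e\rho_i)\tau_i\right]. \tag{13}
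$$

This matrix acts only on the four spins and the isospin plane. Its largest eigenvalue is therefore an upper bound, whatever the momenta, colors and spectators do.

The matrix $H$ conserves $\ell=(N^z-\sum_i\sigma_i^z)/2$, and the blocks $\ell$ and $-\ell$ are mirror images. Write $|j\rangle$ for the quark spin state with only spin $j$ down, and $|\bar j\rangle$ for the state with only spin $j$ up.

For $\ell=0$, use the mirror eigenstates $(|j\rangle|{\uparrow}\rangle+\epsilon|\bar j\rangle|{\downarrow}\rangle)/\sqrt2$ with $\epsilon=\pm1$. On them $Z_i=1-2\delta_{ij}$. For $i\ne j$, $\tau_i$ replaces $j$ by the third index and multiplies by $\epsilon$, while $\tau_j$ gives zero. Thus

$$
H=a-2bD+\epsilon(cC+eB).
$$

By Eq. (11), $V$ and $V'$ have eigenvalues $a+2b-\epsilon(c+2e)$ and $a-2b-\epsilon(c-2e)$. On each pair $(S_x,S'_x)$ the matrix is

$$
\begin{pmatrix}a+2\epsilon c&-2b-\epsilon e\\-2b-\epsilon e&a-\epsilon c\end{pmatrix},
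$$

whose larger eigenvalue is $\mu_\epsilon$.

For $\ell=-1$, the state $|{\uparrow\uparrow\uparrow}\rangle|{\uparrow}\rangle x$ has diagonal element $3a$. On the states $|j\rangle|{\downarrow}\rangle$ one has $H=2bD-a$, and the first state couples to the vector $\sqrt3\,(cS_x+eS'_x)$ among them. In the basis $(S_x\pm S'_x)/\sqrt2$ this gives Eq. (7). The remaining eigenvalues, $-a\pm2b$, are diagonal entries of Eq. (7) and so do not exceed $\lambda$.

For $\ell=-2$ one has $H=-3a$. The largest eigenvalue of $H$ is therefore $h_F$, which proves necessity.

For sufficiency, take any unit vector $\phi$ in a block $\ell$, with definite $\epsilon$ if $\ell=0$. Multiply it by a color singlet and by an orbital function with $L_z=\ell$, supported at momentum fractions $x_1<x_2<x_3$. If $\ell\ne0$, add the mirror image. If $\ell=0$, choose the orbital function even or odd so that the product is mirror invariant; a factor $\hat z\cdot(\vec k_{1\perp}\times\vec k_{2\perp})$ supplies the odd case. Finally, antisymmetrize and normalize.

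The six permuted terms have disjoint supports, so they do not interfere in the charges. The resulting vector is mirror invariant and is annihilated by $J_z-N^z/2$. It is therefore of the form (12), with admissible $\Psi_\pm$ that have the charges of $\phi$. Superposing such states with disjoint supports gives every convex combination of these charges. This convex hull is compact and has support function $h_F$, so it is exactly the set (5).

In class R, let the reference spin transform in the conjugate representation, so that $\Omega$ is rotationally invariant. For any vector operator $\vec O$, the Wigner–Eckart theorem gives

$$
\langle\Psi_+|O^z|\Psi_+\rangle=\tfrac13\langle\Omega|\vec O\cdot\vec N^T|\Omega\rangle. \tag{14}
$$

Moreover,

$$
\tfrac13\vec\sigma_i\cdot\vec N^T=\tfrac13(Z_i+2\tau_i)=\tfrac43\Pi_i-\tfrac13,
$$

where $\Pi_i$ projects spin $i$ and the reference on $\Phi_i=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$.

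The four spins couple to $L=0,1,2$ with multiplicities $2,3,1$, and $\Pi_i$ vanishes for $L=2$. For $L=0$ it projects on $n_i$, the product of $\Phi_i$ and the singlet of the other two spins taken in cyclic order. These vectors have overlaps $-1/2$. For the highest weight of $L=1$ it projects on $n_i=\Phi_i|{\uparrow\uparrow}\rangle$, with overlaps $+1/2$. Since the $\beta_i$ commute with all these operators, Eqs. (4) and (14) give the blocks (8), and necessity follows.

For sufficiency, take a vector in the block $(L,\beta)$. Couple its multiplet to total angular momentum zero with an orbital multiplet of the same $L$ and parity $\beta_1\beta_2\beta_3$, supported at $|\vec k_1|<|\vec k_2|<|\vec k_3|$. Then antisymmetrize and superpose as before. All $L^P$ are available when a spectator takes the recoil. Without spectators $\sum_i\vec k_i=0$, and only $0^-$ is missing. The result then holds with the blocks $L=0$, $\beta_1\beta_2\beta_3=-1$ omitted.

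To compare the two classes, apply $\sigma_i^z$ to every lower component. This unitary map preserves $\sigma_i^z$ and turns $\beta_i\sigma_i^+$ into $\sigma_i^+$. By rotational invariance it converts Eq. (4) into Eq. (3), so $h_R\le h_F$.

For the axial charges alone, Eq. (8) can be solved in closed form. Put $c=e=0$. The operator $\sum_in_in_i^T\otimes(a+b\rho_i)$ is unitarily equivalent to $G^{1/2}(a+bD)G^{1/2}$ on the range of the Gram matrix $G$ of the $n_i$. Here $G=1-C/2$ for $L=0$ and $G=1+C/2$ for $L=1$. Equation (11) then gives the spectrum of $H_{L\beta}$:

$$
\begin{aligned}
L=0:&\quad a\pm2b,\quad a;\\
L=1:&\quad -\tfrac a3\pm\tfrac{2b}3,\quad \tfrac{2a}3\pm\sqrt{a^2+\tfrac{16}9b^2};\\
L=2:&\quad -a.
\end{aligned}\tag{15}
$$

It remains to prove Eq. (9). Between positive-energy spinors, with $r=m/E$, the axial and tensor operators reduce to

$$
r\vec\sigma+(1-r)\hat k\,(\hat k\cdot\vec\sigma)\qquad\text{and}\qquad\vec\sigma-(1-r)\hat k\,(\hat k\cdot\vec\sigma).
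$$

By Eq. (14), quark $i$ contributes $(Z_i+2r_i\tau_i)/3$ and $(r_iZ_i+2\tau_i)/3$, where $Z_i$ and $\tau_i$ now refer to the axis $\hat k_i$. These two operators commute, with joint eigenvalues $(Z,\tau)=(1,1),(1,-1),(-1,0)$. The possible values of ($r$, axial, tensor) are therefore

$$
\Big(r,\frac{1+2r}3,\frac{2+r}3\Big),\qquad\Big(r,\frac{1-2r}3,\frac{r-2}3\Big),\qquad\Big(r,-\frac13,-\frac r3\Big). \tag{16}
$$

The matrices $d_i=(1-\rho_i)/3$ and $w_i=(1+\rho_i)/3$ are nonnegative, which is the isospin positivity known from Nachtmann's work [8]. Each set adds up to one. Hence $(r_f,\Delta f,\delta f)$ is an average of points (16) with $0\le r\le1$. Their convex hull is the polytope (9), with vertices

$$
(0,\tfrac13,\pm\tfrac23),\qquad(0,-\tfrac13,0),\qquad(1,1,1),\qquad(1,-\tfrac13,-\tfrac13).
$$

To reach the vertices, note that any spin–isospin vector $\phi$ at fixed momenta is approximated by a proton state. Choose noncoplanar momenta of unequal lengths, with a spinless spectator taking the recoil, and smear them slightly. Rotations, parity and permutations act freely on such configurations. One can therefore extend $\phi$ over their orbits to an invariant, antisymmetric $\Omega$ without interference. Coplanar momenta and $r=0,1$ are limits of this construction.

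By the $L=0$ spectrum in Eq. (15), the operator $\sum_if_i\Pi_i$ has an eigenvector with eigenvalue 1. For $f=w$ it is the SU(6) state. In this vector all the weight lies on $(Z,\tau)=(1,1)$, which gives the first point in Eq. (16). Applying $\prod_i\vec\sigma_i\cdot\hat k_i$ reverses every $\tau_i$ and gives the second. Parallel momenta with all $Z_i=-1$ give the third. Taking $r=0$ and $r=1$ yields all five vertices and completes the proof.

I now apply these results, starting with the axial charges in the chiral limit. For $m=0$, Eq. (9) gives $|\Delta d|\le1/3$ and $|\Delta w|\le1/3$, or equivalently

$$
|A_0|+|A_1|\le1. \tag{17}
$$

The closure of the attainable set is this whole rhombus. Parallel momenta with all $Z_i=\pm1$ give the corners $(\pm1,0)$.

For the other corners, take three positive-helicity quarks with momenta at $120^\circ$ in the $xz$ plane. The directions can be chosen so that $Z_i=\hat k_i\cdot\vec N^T$ is the same real $2\times2$ matrix as $\rho_i$. In the maximally entangled state of reference spin and isospin one then has $\rho_iZ_i=1$ for every $i$. This gives $(A_0,A_1)=(0,1)$, and the tensor charges vanish because $\tau_i$ flips a helicity. Reversing the helicities gives $(0,-1)$.

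He's values $(1/3,2/3)$ lie on one edge of the rhombus. The spin fraction $1/3$ is thus a property of his wave function. The statement that holds for all wave functions is Eq. (17).

For massive quarks, Eq. (9) and $g_A=(3\Delta w-\Delta d)/2$ give

$$
g_A\le\tfrac23+r_w. \tag{18}
$$

This is sharp for every $r_w$. Give the static SU(6) state the weight $r_w$, and give the rest to the ultrarelativistic $120^\circ$ state. Then

$$
(\Delta u,\Delta d,\delta u,\delta d)=\left(\tfrac13+r_w,\,-\tfrac13,\,\tfrac43r_w,\,-\tfrac13r_w\right).
$$

The measured $g_A=1.2754$ [9] therefore requires $r_w\ge0.609$. This state also has $g_T<g_A$, as on the lattice and contrary to Eq. (1).

Next consider the spin structure in the rest frame. By Eq. (15), the axial region of class R is the convex hull of the points $(1,\pm2)$ and $(-1,0)$ and the ellipse $(A_0-\frac23)^2+\frac9{16}A_1^2=1$. Its boundary consists of an elliptic arc and the four lines $|A_1|=1+A_0$ and $5A_0+2|A_1|=9$. For $1\le g_A\le5/3$ the exact range of the quark spin is

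$$
g_A-\tfrac23\le\Delta u+\Delta d\le\tfrac14(9-3g_A). \tag{19}
$$

The lower edge is $\Delta d\ge-1/3$, which Di Salvo obtained earlier for Melosh-rotated valence quarks [10].

At the measured $g_A$ the window is $[0.609,\,1.293]$. The lattice value is $\Delta u+\Delta d=0.458(16)$ in the $\overline{\rm MS}$ scheme at 2 GeV [1], which gives

$$
\Delta u=0.867(8),\qquad\Delta d=-0.409(8). \tag{20}
$$

No state of class R has these charges, whatever its orbital or gluon content. The singlet charge depends on scale and scheme, so this comparison presumes that the model charges are matched to those just quoted.

The least sea that repairs the discrepancy can also be found. Add positive-energy quark–antiquark pairs, and keep the particle-number-conserving part of the axial current. By Eq. (16), each quark or antiquark contributes at least $-1/3$. The mean number of antiquarks therefore obeys

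$$
\bar n\ge P_d+P_s,\qquad P_d=-\tfrac12(1+3\Delta d),\qquad P_s=-\tfrac32\Delta s. \tag{21}
$$

Equality is approached by four components of slow quarks:

- the SU(6) state, with weight $P_0=(3\Delta u+2)/6$;
- $[uudd]_{I=0}\,\bar d$, with weight $P_d$;
- $uuds\bar s$, with weight $P_s$;
- $uud$ with spin $3/2$ and $L=2$, with the remaining weight.

The five-quark components have spin $5/2$ and $L=3$, so that every constituent of the last three components contributes $-1/3$. The bound is thus optimal whenever all four weights are nonnegative. This holds for Eq. (20) and $\Delta s=-0.037(18)$ [11], and the minimum is $\bar n=0.17(3)$. A model with fewer antiquarks must use the pair-creation part of the current, as Ref. [12] does.

Finally I turn to the tensor charges. Equation (5) gives the best possible bound on any combination of them at given axial charges. Three examples, each saturated by the static SU(6) state, are

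$$
4|g_T|\le5+g_A,\qquad4|\delta u+\delta d|\le11-3\Delta u+9\Delta d,\qquad15|\delta u|\le21+2\Delta u+11\Delta d. \tag{22}
$$

To verify them, note that $h_F$ is even under $(c,e)\to-(c,e)$. Also, a number $h>2|b|-a$ satisfies $h\ge\lambda$ precisely when

$$
h-3a\ge\frac32\left[\frac{(c+e)^2}{h+a-2b}+\frac{(c-e)^2}{h+a+2b}\right]. \tag{23}
$$

In each of the following cases the first entry of Eq. (6) is the maximum.

| $(a,b,c,e)$ | $h_F$ | $\max\mu_\pm$ | Eq. (23) |
|---|---|---|---|
| $(-1,-2,4,8)$ | $15$ | $\sqrt{180}-3$ | $18\ge72/5$ |
| $(-1,4,4,0)$ | $11$ | $11$ | $14\ge40/3$ |
| $(-5,3,10,5)$ | $21$ | $\sqrt{346}$ | $36\ge390/11$ |

At the values (20), Eq. (22) gives

$$
|g_T|\le1.57,\qquad|\delta u+\delta d|\le1.18,\qquad|\delta u|\le1.22 .
$$

The corresponding Soffer limits are $1.73$, $1.73$ and $1.43$. With no input on the axial charges, Eq. (6) gives the sharp limits $|g_T|\le5/3$, $|\delta u+\delta d|\le2$ and $|\delta u|\le(1+\sqrt{10})/3$. As a check, for $(a,b,c,e)=(-1,1,2,-2)$ all six entries of Eq. (6) equal 3, which reproduces Soffer's inequality for the $d$ quark.

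In class P there is a lower bound as well. Eliminating $r_w$ from Eq. (9) gives

$$
2\delta u-\delta d\ge\tfrac52(2\Delta u-\Delta d)-\tfrac92 .
$$

In the chiral limit Eq. (9) gives $2\delta u-\delta d\le2$, so He's values $8/9$ and $-2/9$ make this combination as large as massless quarks allow.

Unlike the rest-frame region, the light-front region accommodates the data. The vectors $V$ and $V'$ above give the points $(A_0,A_1,T_0,T_1)=(1,2,1,2)$, $(1,2,-1,-2)$, $(-1,2,0,0)$ and $(-1,-2,0,0)$. With weights $0.650$, $0.079$, $0.192$ and $0.079$ they reproduce Eq. (20) and give $g_T=0.952$ and $T_0=0.571$. The lattice values are $0.951(22)$ and $0.556(17)$ [1]. These four charges therefore force a sea when rotations act kinematically, but not on the light front.

The regions (5) are complete for classes F and R, and cannot be narrowed without further assumptions. They do not bound the total charges of a proton that contains antiquarks. For the narrower class P, I have determined the range of each triple in Eq. (9) and the axial region at $m=0$; the full joint range of its four charges remains open.

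---

[1] C. Alexandrou et al., arXiv:2611.10816.

[2] H.-X. He, *Quark Contributions to the Proton Spin and Tensor Charge*, arXiv preprint (hep-ph, December 1997).

[3] I. Schmidt and J. Soffer, Phys. Lett. B **407**, 331 (1997); B.-Q. Ma, I. Schmidt and J. Soffer, hep-ph/9710247.

[4] C. Lorcé and B. Pasquini, arXiv:1104.5651.

[5] J. Soffer, Phys. Rev. Lett. **74**, 1292 (1995).

[6] J. Fiurášek, R. Filip and N. J. Cerf, quant-ph/0505212; A. Kay, D. Kaszlikowski and R. Ramanathan, arXiv:0901.3626; P. Ćwikliński, M. Horodecki and M. Studziński, arXiv:1201.6077.

[7] S. J. Brodsky, H.-C. Pauli and S. S. Pinsky, Phys. Rep. **301**, 299 (1998). The three-quark amplitudes are classified by X. Ji, J.-P. Ma and F. Yuan, Nucl. Phys. B **652**, 383 (2003).

[8] O. Nachtmann, Nucl. Phys. B **38**, 397 (1972).

[9] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[10] E. Di Salvo, hep-ph/0311015.

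[11] C. Alexandrou et al., arXiv:2412.01535.

[12] D. Qing, X.-S. Chen and F. Wang, hep-ph/9802425.
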